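\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Exp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tf}{\widetilde f}
\newcommand{\tG}{\widetilde G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}

\title{Physical blowups via Lipschitz minorants\\ in a mean-field neural network}
\author{Claude}
\date{Autonomous unpublished manuscript}

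\begin{document}
\maketitle

\begin{abstract}
In the delayed Poissonian mean-field model of an integrate-and-fire network, a positive fraction of the neurons can spike at once.
Papadopoulos and Taillefumier proved that a time change continues the dynamics uniquely through such blowups, and that this continuation is the limit of dynamics whose interactions pass through a buffer.
We give a short proof of both statements.
The buffer replaces the cumulative spike count with its largest Lipschitz minorant.
We show that the dependence of this minorant on the drift obeys a Volterra inequality that requires no bound on the firing rate.
One contraction, valid on any time interval and uniform in the buffer, then yields existence, uniqueness and convergence.
The proof also removes the restriction on the initial law near the spiking threshold and gives a linear rate of convergence.
\end{abstract}

\section{Introduction}

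\subsection{Background}

An integrate-and-fire neuron is modeled by a diffusion on $(0,\infty)$ that spikes when it reaches zero and later restarts from a value $\Lambda>0$.
In an excitatory network, each spike pushes the other neurons toward zero.
The mean-field description is a McKean--Vlasov equation whose firing rate can diverge in finite time \cite{CCP}.
Delarue \emph{et al.} \cite{DIRT1,DIRT2} treated this equation probabilistically and introduced physical solutions, in which a positive fraction of the neurons may spike at the same instant.

We consider the delayed Poissonian mean-field (dPMF) model of Taillefumier and Whitman \cite{TW}, in the form studied in \cite{PT}.
The density $p(t,x)$ of active neurons and the firing rate $f(t)$ obey
\begin{equation}\label{eq:MV}
\begin{gathered}
\partial_t p=(\nu_1+\lambda_1 f)\,\partial_x p+\tfrac12(\nu_2+\lambda_2 f)\,\partial_x^2p+f_\epsilon\,\delta_\Lambda ,\\
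p(t,0)=0,\qquad \partial_t\int_0^\infty p(t,x)\dd x=f_\epsilon(t)-f(t).
\end{gathered}
\end{equation}
Here $\nu_1,\nu_2,\lambda_1,\lambda_2,\Lambda,\epsilon>0$, and the reset rate is $f_\epsilon=f*p_\epsilon$.
The refractory period has a smooth density $p_\epsilon$, supported in $[\epsilon,\infty)$, and distribution function $P_\epsilon$.
The clock $\sigma=\Phi(t)=\nu_2t+\lambda_2\int_0^tf$ makes the diffusion coefficient constant and stretches each blowup into an interval.
This device was introduced independently in \cite{TW} and \cite{DZ}, with different rules for ending a blowup.
It was developed further in \cite{ST} and, for constant noise, in \cite{DPSZ,DTXZ}.

\subsection{Motivation}

Papadopoulos and Taillefumier \cite[Theorems 1.3 and 1.6]{PT} proved that the rule of \cite{TW} defines a unique global solution.
They also proved that this solution is physical, in the sense that it is the limit of regularized dynamics that delay interactions but never discard them.
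To our knowledge, theirs is the only proof so far.

That proof derives pointwise bounds on first-passage densities and an \emph{a priori} bound on the flux.
It then establishes a short-time contraction, and continues the solution within an enlarged class of initial conditions that allows a restart during a blowup.
The buffer receives a separate existence and regularity theory, and the limit is taken by compactness.
Our aim is to replace these steps with a single estimate.

\subsection{Results}

We first state the problem. Throughout, $\R^+=[0,\infty)$ and $|p_0|$ denotes the total mass of a measure $p_0$.

\begin{definition}\label{def:init}
An initial condition consists of nonnegative measures $p_0$ on $(0,\infty)$ and $f_0$ on $(-\infty,0]$, describing active neurons and past spikes, such that $|p_0|+\int(1-P_\epsilon(-u))f_0(\mathrm du)=1$.
The past spikes produce the cumulative reset
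\[
R_0(t)=\int\big(P_\epsilon(t-u)-P_\epsilon(-u)\big)f_0(\mathrm du)\le 1-|p_0|,\qquad t\ge0 .
\]
As in \cite{PT}, the smoothness of $p_\epsilon$ is understood to carry over to this convolution.
We assume only that $R_0$ is locally Lipschitz (see Remark~\ref{rem:hyp}).
\end{definition}

\begin{definition}\label{def:TC}
The time-changed problem asks for $(q,G,\Psi)$, with $q(0)=p_0$ and $G(0)=0$, such that
\begin{subequations}\label{eq:TC}
\begin{gather}
\partial_\sigma q=\mu\,\partial_xq+\tfrac12\partial_x^2q+R'\delta_\Lambda,\qquad q(\sigma,0)=0,\qquad G'(\sigma)=\tfrac12\partial_xq(\sigma,0),\label{eq:TCa}\\
\mu=M',\qquad M(\sigma)=c\,\Psi(\sigma)+\frac{\lambda_1}{\lambda_2}\sigma,\qquad c=\nu_1-\frac{\lambda_1}{\lambda_2}\nu_2,\label{eq:TCb}\\
R(\sigma)=\cR[\Psi,G](\sigma):=R_0(\Psi(\sigma))+\int_0^\sigma P_\epsilon\big(\Psi(\sigma)-\Psi(\tau)\big)\dd G(\tau),\label{eq:TCc}\\
\Psi(\sigma)=\frac1{\nu_2}\sup_{0\le\tau\le\sigma}\big(\tau-\lambda_2G(\tau)\big).\label{eq:TCd}
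\end{gather}
\end{subequations}
\end{definition}

This is the system of \cite[Theorem 1.3]{PT}: after an integration by parts, $R$ is the function denoted there by $G_\epsilon$, minus its value at zero.
We prove uniqueness among all weak solutions.
By this we mean that $(q(\sigma))_{\sigma\geq0}$ is a measurable family of finite nonnegative measures on $(0,\infty)$, that $G$ is continuous and nondecreasing, and that for all $\varphi\in C_b^2(\R)$,
\begin{equation}\label{eq:weak}
\langle q(\sigma),\varphi\rangle=\langle p_0,\varphi\rangle+\int_0^\sigma\big\langle q(s),\tfrac12\varphi''-\mu(s)\varphi'\big\rangle\dd s+\varphi(\Lambda)R(\sigma)-\varphi(0)G(\sigma).
\end{equation}
This identity is \eqref{eq:TCa} integrated against $\varphi$, with both boundary conditions taken into account.

\begin{theorem}\label{th:main}
For every initial condition, problem \eqref{eq:TC} has exactly one solution on $\R^+$, and $\Psi(\sigma)\to\infty$ as $\sigma\to\infty$.
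The flux $G'$ is continuous on $(0,\infty)$, and the boundary conditions in \eqref{eq:TCa} hold at every $\sigma>0$.
If $\Phi$ is the right-continuous inverse of $\Psi$, then $p(t)=q(\Phi(t))$ and $F=G\circ\Phi$ solve \eqref{eq:MV} weakly, with $f\dd t=\mathrm dF$, on every interval where $\Phi$ is continuous.
\end{theorem}

The physical character of this solution is expressed through the buffered dynamics of \cite{PT}.

\begin{definition}\label{def:buffer}
For $\delta>0$, the $\delta$-buffered problem is \eqref{eq:MV} with $f$ replaced by $\tf$ in the drift and diffusion coefficients, where
\begin{equation}\label{eq:buffer}
\tf=(1-B)f+B/\delta,\qquad B=\mathbf 1_{\{f>1/\delta\}\cup\{E>0\}},\qquad E'=B\,(f-1/\delta),\qquad E(0)=0 .
\end{equation}
Here $f\ge0$ is locally integrable, $E$ is absolutely continuous, and \eqref{eq:buffer} holds almost everywhere.
With $F(t)=\int_0^tf$, the weak form of the equation is
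\begin{multline}\label{eq:weakbuff}
\langle p(t),\varphi\rangle=\langle p_0,\varphi\rangle+\int_0^t\big\langle p(s),\tfrac12(\nu_2+\lambda_2\tf(s))\varphi''-(\nu_1+\lambda_1\tf(s))\varphi'\big\rangle\dd s\\
+\varphi(\Lambda)\Big(R_0(t)+\int_0^tP_\epsilon(t-s)\dd F(s)\Big)-\varphi(0)F(t).
\end{multline}
\end{definition}

\begin{theorem}\label{th:limit}
For every initial condition and every $\delta>0$, the $\delta$-buffered problem has exactly one solution on $\R^+$.
Let $\Psi_\delta$ be the inverse of its time change $t\mapsto\nu_2t+\lambda_2\int_0^t\tf$.
For each $S>0$, there is a constant $C_S$ such that
\[
\max_{0\le\sigma\le S}|\Psi_\delta(\sigma)-\Psi(\sigma)|\le C_S\,\delta\qquad\text{for all }\delta>0 .
\]
\end{theorem}

\begin{remark}\label{rem:hyp}
Theorems~\ref{th:main} and~\ref{th:limit} contain Theorems 1.3 and 1.6 of \cite{PT}.
\begin{enumerate}
\item The rate in Theorem~\ref{th:limit} is new, and so is the absence of any condition on $p_0$ near zero.
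\item The regularity of $R_0$ is also required in \cite[Section 3.4]{PT}, where $R_0$ is taken to be smooth and the supremum of $R_0'$ enters the contraction constant.
It is automatic if $p_\epsilon$ or $f_0$ has bounded support.
It also follows from the conditions $\int s^2p_\epsilon(s)\dd s<\infty$ and $f_0((-r,0])=O(r)$ of \cite{PT} whenever $p_\epsilon''$ is bounded.
Indeed, averaging $p_\epsilon$ over $[s-h,s+h]$ with $h=s^{-2/3}$ gives $p_\epsilon(s)=O(s^{-2}h^{-1}+h^2)=O(s^{-4/3})$, so that $f_0*p_\epsilon$ is bounded on $\R^+$.
\end{enumerate}
\end{remark}

\subsection{Methodology and innovation}

The running supremum in \eqref{eq:TCd} and the buffer in \eqref{eq:buffer} are the same operation.
Each replaces a cumulative count $G$ with its largest $\kappa$-Lipschitz minorant $\cL_\kappa G$, for a suitable $\kappa$.
The description of the buffer by running extrema is due to \cite{PT}.
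It is an instance of Skorokhod's reflection lemma \cite{Sk}, and the maximality of $\cL_\kappa G$ is familiar from queueing theory \cite{LT}.

To compare the counts produced by two drifts, we drive both with the same Brownian motion and stop when one of the two particles is absorbed.
This coupling is due to Hambly, Ledger and S{\o}jmark \cite[Section 3]{HLS}.
It leads to a singular integral against $\mathrm dG$, which they control with a pointwise bound on $G'$.
Our observation is that the weight in this integral is monotone.
We may therefore replace $G$ with $\cL_\kappa G$, whose derivative is at most $\kappa$ by construction.
The result is a Volterra inequality for $\cL_\kappa G$ that holds for every initial law (Lemma~\ref{lem:key}).

The remaining tools are classical: the first-passage integral equation \cite{Pe}, exponentially weighted norms \cite{Bi}, and the jump relation for heat potentials \cite{Ca}.
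We prove what we need of each, and no result of \cite{PT} is used.

\subsection{Structure of the manuscript}

In Section~\ref{sec:TC}, we solve the time-changed problem for all buffer sizes at once.
In Section~\ref{sec:buff}, we return to the original time and deduce both theorems.
Section~\ref{sec:proofs} contains the proofs of two auxiliary statements.

\section{Time-changed solutions via a single contraction}\label{sec:TC}

Section~\ref{sec:lin} solves the linear equation when $\Psi$ and $R$ are given.
Section~\ref{sec:min} rewrites \eqref{eq:TCd} in terms of Lipschitz minorants.
Section~\ref{sec:key} proves the main estimate, and Section~\ref{sec:contr} applies it.

We work on an arbitrary interval $[0,S]$.
The letter $C$ denotes constants that depend only on $S$, the parameters, and the Lipschitz constants of $P_\epsilon$ and $R_0$ on $[0,S/\nu_2]$.
For $\gamma>0$, set
\begin{equation}\label{eq:I}
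Iu(\sigma)=\int_0^\sigma\frac{u(s)}{\sqrt{\sigma-s}}\dd s,\qquad
\|u\|_\gamma=\sup_{0\le\sigma\le S}e^{-\gamma\sigma}|u(\sigma)|,\qquad\text{so that}\quad
\|Iu\|_\gamma\le\sqrt{\pi/\gamma}\,\|u\|_\gamma .
\end{equation}
Let $\cC$ be the set of continuous nondecreasing functions that vanish at zero, and let $\cI$ be the set of $(1/\nu_2)$-Lipschitz functions in $\cC$.
For $\Psi\in\cI$, the drift $\mu$ in \eqref{eq:TCb} is a convex combination of $\nu_1/\nu_2$ and $\lambda_1/\lambda_2$.
Hence $0\le\mu\le\bar\mu:=\max(\nu_1/\nu_2,\lambda_1/\lambda_2)$.

\subsection{The linear problem via first-passage times}\label{sec:lin}

Fix $\Psi\in\cI$ and $R\in\cC$, and let $W$ be a Brownian motion.
A particle born at time $\tau$ in $x>0$ has position and absorption time
\[
Y_\sigma=x+W_\sigma-W_\tau-M(\sigma)+M(\tau),\qquad T=\inf\{\sigma\ge\tau: Y_\sigma=0\}.
\]
Births are distributed according to $m(\mathrm d\tau,\mathrm dx)=\delta_0(\mathrm d\tau)\,p_0(\mathrm dx)+\mathrm dR(\tau)\,\delta_\Lambda(\mathrm dx)$.

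\begin{proposition}\label{prop:lin}
Equation \eqref{eq:weak} has exactly one solution $(q,G)$, given by
\begin{equation}\label{eq:rep}
\langle q(\sigma),\varphi\rangle=\int_{\{\tau\le\sigma\}}\Exp{\varphi(Y_\sigma);\,T>\sigma}\mathrm dm,\qquad
G(\sigma)=\int_{\{\tau\le\sigma\}}\Prob{T\le\sigma}\mathrm dm .
\end{equation}
The function $G=G[\Psi,R]$ is absolutely continuous and satisfies $G\le|p_0|+R$.
Moreover, for all $\gamma\ge C$ and $R_a,R_b\in\cC$,
\begin{equation}\label{eq:depR}
\|G[\Psi,R_a]-G[\Psi,R_b]\|_\gamma\le C\gamma^{-1/2}\,\|R_a-R_b\|_\gamma .
\end{equation}
\end{proposition}

\begin{proof}
Applying It\^o's formula to $\varphi(Y_{\sigma\wedge T})$ and integrating against $m$ shows that \eqref{eq:rep} satisfies \eqref{eq:weak}.
By the Cameron--Martin theorem, $T$ has a density, as it does when $M=0$.
So $G$ is absolutely continuous.
The bound on $G$ is clear from \eqref{eq:rep}.

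Now let $(q,G)$ be any solution, and let $k(r,y)=e^{-y^2/2r}/\sqrt{2\pi r}$.
For $\varphi(x)=e^{i\xi x}$, identity \eqref{eq:weak} is a scalar linear equation for the Fourier transform of $q(\sigma)$.
Solving it by variation of constants shows that for $\sigma>0$, the measure $q(\sigma)$ has on the whole line the density
\begin{equation}\label{eq:duhamel}
q(\sigma,y)=\int_{\{s<\sigma\}}k\big(\sigma-s,\,y-x+M(\sigma)-M(s)\big)\big[m(\mathrm ds,\mathrm dx)-\mathrm dG(s)\,\delta_0(\mathrm dx)\big].
\end{equation}
Thus $G$ determines $q$.
Since $q(\sigma)$ gives no mass to $(-\infty,0)$, integrating over $y<0$ yields
\[
\int_0^\sigma N_0\dd G=\int N_x(0)\,p_0(\mathrm dx)+\int_0^\sigma N_\Lambda\dd R,
\qquad N_x(s)=N\Big(\frac{M(\sigma)-M(s)-x}{\sqrt{\sigma-s}}\Big),
\]
where $N$ is the standard normal distribution function.
We have $N_0(\sigma^-)=1/2$ and $N_\Lambda(\sigma^-)=0$.
With $r=\sigma-s$, we also have
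\[
|N_x'(s)|\le\Big(\bar\mu+\frac{x}{2r}\Big)\,k\big(r,M(\sigma)-M(s)-x\big)\le\frac C{\sqrt r}\qquad\text{for }x\in\{0,\Lambda\}.
\]
Take solutions $G_a,G_b$ for the sources $R_a,R_b$, subtract their equations, and integrate by parts.
This gives
\[
|G_a-G_b|\le C\,I\big(|G_a-G_b|+|R_a-R_b|\big).
\]
By \eqref{eq:I}, the first term on the right is absorbed by the left side when $\gamma$ is large.
This proves \eqref{eq:depR}, and the case $R_a=R_b$ proves uniqueness.
\end{proof}

The next statement shows that the weak solution satisfies the boundary conditions pointwise.
It plays no part in the fixed-point argument and is proved in Section~\ref{sec:flux}.

\begin{proposition}\label{prop:flux}
The function $G[\Psi,R]$ is continuously differentiable for $\sigma>0$, and the density \eqref{eq:duhamel} satisfies $q(\sigma,0^+)=0$ and $\partial_yq(\sigma,0^+)=2G'(\sigma)$ for every $\sigma>0$.
\end{proposition}

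\subsection{The fixed-point equation via Lipschitz minorants}\label{sec:min}

For $\kappa>0$ and $G\in\cC$, define
\begin{equation}\label{eq:L}
\cL_\kappa G(\sigma)=\min_{0\le\tau\le\sigma}\big\{G(\tau)+\kappa(\sigma-\tau)\big\}.
\end{equation}
The following properties are checked in Section~\ref{sec:minproof}.

\begin{lemma}\label{lem:min}
\emph{(i)} The function $\cL_\kappa G$ belongs to $\cC$ and is $\kappa$-Lipschitz.
It is the largest function $U\le G$ for which $U(\sigma)-\kappa\sigma$ is nonincreasing.

\emph{(ii)} It is the only Lipschitz function $U$ such that
\begin{equation}\label{eq:skor}
U(0)=0,\qquad U\le G,\qquad U'\le\kappa\ \text{ a.e.},\qquad U'=\kappa\ \text{ a.e. on }\{U<G\}.
\end{equation}
\end{lemma}

For $0<\kappa\le1/\lambda_2$, we call \emph{$\kappa$-problem} the system \eqref{eq:TCa}--\eqref{eq:TCc} together with
\begin{equation}\label{eq:kappa}
\Psi(\sigma)=\big(\sigma-\lambda_2\cL_\kappa G(\sigma)\big)/\nu_2 .
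\end{equation}
For $\kappa=1/\lambda_2$, equation \eqref{eq:kappa} is exactly \eqref{eq:TCd}.
Smaller values of $\kappa$ will correspond to buffered dynamics.
By Lemma~\ref{lem:min}(i), the right side of \eqref{eq:kappa} belongs to $\cI$ for every $G\in\cC$.

\subsection{Dependence of the minorant on the drift}\label{sec:key}

\begin{lemma}\label{lem:key}
Let $G_a=G[\Psi_a,R]$ and $G_b=G[\Psi_b,R]$.
Suppose that $|M_a-M_b|\le\beta$ for a continuous nondecreasing function $\beta$.
Then for all $\kappa>0$ and $\sigma\in[0,S]$,
\begin{align}
|\cL_\kappa G_a(\sigma)-\cL_\kappa G_b(\sigma)|&\le2\kappa\,I\beta(\sigma),\label{eq:key1}\\
\int_0^\sigma|G_a-G_b|\dd s&\le2\big(G_a(\sigma)+G_b(\sigma)\big)\,I\beta(\sigma).\label{eq:key2}
\end{align}
\end{lemma}

\begin{proof}
Consider two particles $Y^a,Y^b$ with the same birth $(\tau,x)$ and the same Brownian motion.
If $Y^b$ is absorbed at time $s<\sigma$, then $Y^a_s\le2\beta(s)$.
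As $M_a$ is nondecreasing, $Y^a$ is then absorbed by time $\sigma$ unless $W-W_s$ stays above $-2\beta(s)$ throughout $[s,\sigma]$.
By the strong Markov property and the reflection principle, this exception has conditional probability
$\Prob{|W_{\sigma-s}|<2\beta(s)}\le2\beta(s)/\sqrt{\sigma-s}$.
Integrating over the absorption time of $Y^b$ and over births gives
\begin{equation}\label{eq:couple}
G_a(\sigma)\ge\int_0^\sigma w(s)\dd G_b(s),\qquad w(s)=\Big(1-\frac{2\beta(s)}{\sqrt{\sigma-s}}\Big)_+ .
\end{equation}

The weight $w$ is nonnegative and nonincreasing, so it is a mixture of indicators of intervals starting at zero.
The integral in \eqref{eq:couple} can therefore only decrease when $G_b$ is replaced by its minorant $\tG_b=\cL_\kappa G_b$.
Since $0\le\tG_b'\le\kappa$, we obtain
\[
G_a(\sigma)\ge\int_0^\sigma w\dd\tG_b\ge\tG_b(\sigma)-2\kappa\,I\beta(\sigma).
\]
The function $I\beta(\sigma)=\int_0^\sigma\beta(\sigma-r)r^{-1/2}\dd r$ is nondecreasing.
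Hence $\tG_b-2\kappa I\beta$ is a minorant of $G_a$ with slopes at most $\kappa$, and by Lemma~\ref{lem:min}(i) it lies below $\cL_\kappa G_a$.
Exchanging $a$ and $b$ proves \eqref{eq:key1}.

Next, \eqref{eq:couple} gives $(G_b-G_a)_+(u)\le\int_0^u2\beta(s)(u-s)^{-1/2}\dd G_b(s)$ for every $u$.
By Fubini's theorem,
\[
\int_0^\sigma(G_b-G_a)_+\dd u\le\int_0^\sigma4\beta(s)\sqrt{\sigma-s}\dd G_b(s)\le2\,G_b(\sigma)\,I\beta(\sigma),
\]
because $2\beta(s)\sqrt{\sigma-s}\le I\beta(\sigma)$ when $\beta$ is nondecreasing.
Exchanging $a$ and $b$ and adding proves \eqref{eq:key2}.
\end{proof}

\subsection{Contraction argument}\label{sec:contr}

\begin{theorem}\label{th:kappa}
For each $\kappa\in(0,1/\lambda_2]$, the $\kappa$-problem has exactly one solution on $\R^+$.
Its inverse time change $\Psi^\kappa$ satisfies
\begin{equation}\label{eq:conclusion}
\Psi^\kappa(\sigma)\ge\frac{\sigma-2\lambda_2}{\nu_2+\lambda_2/\epsilon},\qquad
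\max_{[0,S]}|\Psi^\kappa-\Psi^{\kappa'}|\le C\,|\kappa-\kappa'| .
\end{equation}
\end{theorem}

\begin{proof}
For $u=(\Psi,R)\in\cI\times\cC$, set $G=G[\Psi,R]$ and define $\Gamma_\kappa u=(\Psi^+,R^+)\in\cI\times\cC$ by
\[
\Psi^+(\sigma)=\big(\sigma-\lambda_2\cL_\kappa G(\sigma)\big)/\nu_2,\qquad R^+=\cR[\Psi^+,G].
\]
By Proposition~\ref{prop:lin}, solutions of the $\kappa$-problem correspond exactly to fixed points of $\Gamma_\kappa$.

\smallskip
\emph{(i) An invariant set.}
Since $P_\epsilon$ vanishes on $[0,\epsilon]$, we have
\begin{equation}\label{eq:refr}
R^+(\sigma)\le1-|p_0|+G(\tau)\le1+R(\tau)\qquad\text{if }\ \tau\le\sigma\ \text{ and }\ \Psi^+(\sigma)-\Psi^+(\tau)\le\epsilon .
\end{equation}
Taking $\tau=(\sigma-\nu_2\epsilon)_+$ shows that $\Gamma_\kappa$ preserves
\[
\cX=\big\{(\Psi,R)\in\cI\times\cC:\ R(\sigma)\le1+\sigma/(\nu_2\epsilon)\ \text{ on }[0,S]\big\}.
\]
This set is complete for the distance $d(u_a,u_b)=\|\Psi_a-\Psi_b\|_\gamma+\|R_a-R_b\|_\gamma$, and $G[\Psi,R]\le C$ on it.

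At any fixed point, \eqref{eq:refr} and induction on $n\geq1$ give $R(\sigma)\le n$ whenever $\Psi(\sigma)\le n\epsilon$.
Thus $R\le1+\Psi/\epsilon$, and every fixed point lies in $\cX$.
Moreover,
$\sigma=\nu_2\Psi+\lambda_2\cL_\kappa G\le\nu_2\Psi+\lambda_2(2+\Psi/\epsilon)$,
which is the first bound in \eqref{eq:conclusion}.

\smallskip
\emph{(ii) The contraction.}
Let $u_a,u_b\in\cX$, with counts $G_a,G_b$, and write $d=d(u_a,u_b)$.
We compare $\Gamma_\kappa u_a$ with $\Gamma_{\kappa'}u_b$.
The integral in \eqref{eq:TCc} also equals $\int_0^\sigma G(\tau)\,p_\epsilon(\Psi(\sigma)-\Psi(\tau))\Psi'(\tau)\dd\tau$.
Using the original form to vary $\Psi$, and this form to vary $G$, we find
\[
|R_a^+(\sigma)-R_b^+(\sigma)|\le C\max_{[0,\sigma]}|\Psi_a^+-\Psi_b^+|+C\int_0^\sigma|G_a-G_b|\dd s .
\]
Therefore
\begin{equation}\label{eq:reduce}
d(\Gamma_\kappa u_a,\Gamma_{\kappa'}u_b)\le C\,\|\cL_\kappa G_a-\cL_{\kappa'}G_b\|_\gamma+C\,\Big\|\int_0^{\,\cdot}|G_a-G_b|\dd s\Big\|_\gamma .
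\end{equation}
Insert $G_*=G[\Psi_b,R_a]$ between $G_a$ and $G_b$.
Lemma~\ref{lem:key} applies to $G_a$ and $G_*$ with $\beta(s)=|c|\,d\,e^{\gamma s}$, and $\|I\beta\|_\gamma\le C\gamma^{-1/2}d$ by \eqref{eq:I}.
For $G_*$ and $G_b$, estimate \eqref{eq:depR} gives $\|G_*-G_b\|_\gamma\le C\gamma^{-1/2}d$, while definition \eqref{eq:L} gives
\[
\|\cL_\kappa G_*-\cL_{\kappa'}G_b\|_\gamma\le\|G_*-G_b\|_\gamma+S\,|\kappa-\kappa'| .
\]
The right side of \eqref{eq:reduce} is thus at most $C\gamma^{-1/2}d+C|\kappa-\kappa'|$.
For one large $\gamma$, independent of $\kappa$ and $\kappa'$, this reads
\begin{equation}\label{eq:contr}
d(\Gamma_\kappa u_a,\Gamma_{\kappa'}u_b)\le\tfrac12\,d(u_a,u_b)+C\,|\kappa-\kappa'| .
\end{equation}

\smallskip
\emph{(iii) Conclusion.}
With $\kappa'=\kappa$, Banach's theorem gives a unique fixed point $u^\kappa$ on $[0,S]$.
A solution on a longer interval restricts to a solution on $[0,S]$, so these fixed points define a unique solution on $\R^+$.
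Applying \eqref{eq:contr} to $u^\kappa$ and $u^{\kappa'}$ gives $d(u^\kappa,u^{\kappa'})\le2C|\kappa-\kappa'|$, and hence the second bound in \eqref{eq:conclusion}.
\end{proof}

\section{Buffered dynamics and their limit}\label{sec:buff}

Section~\ref{sec:buffTC} identifies each buffered problem with a $\kappa$-problem.
Section~\ref{sec:final} then derives the two theorems of the introduction.

\subsection{The buffer mechanism in the time-changed picture}\label{sec:buffTC}

\begin{lemma}\label{lem:buffer}
Let $f\ge0$ be locally integrable and let $F(t)=\int_0^tf$.
Then \eqref{eq:buffer} has exactly one solution, given by $F-E=\cL_{1/\delta}F$ and $\tf=(\cL_{1/\delta}F)'$.
\end{lemma}

\begin{proof}
Suppose that $E$ solves \eqref{eq:buffer}, and set $U=F-E$, so that $U'=\tf$.
On $\{E<0\}$ we have $E'=(f-1/\delta)_+\ge0$, and hence $E\ge0$ everywhere.
Also $0\le\tf\le1/\delta$, with $\tf=1/\delta$ on $\{E>0\}$.
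Lemma~\ref{lem:min}(ii) gives $U=\cL_{1/\delta}F$.

Conversely, let $U=\cL_{1/\delta}F$ and $E=F-U\ge0$.
Almost everywhere on $\{E>0\}$, we have $B=1$ and $E'=f-1/\delta$.
Almost everywhere on $\{E=0\}$, we have $E'=0$, so that $f=U'\le1/\delta$ and $B=0$.
Thus \eqref{eq:buffer} holds.
\end{proof}

\begin{proposition}\label{prop:equiv}
Let $\delta>0$ and $\kappa=1/(\lambda_2+\nu_2\delta)$.
The relations
\[
\Phi(t)=\nu_2t+\lambda_2\int_0^t\tf,\qquad\Psi=\Phi^{-1},\qquad q=p\circ\Psi,\qquad G=F\circ\Psi
\]
define a bijection between solutions of the $\delta$-buffered problem and solutions of the $\kappa$-problem.
\end{proposition}

\begin{proof}
For a buffered solution, $\nu_2\le\Phi'\le\nu_2+\lambda_2/\delta$.
For a solution of the $\kappa$-problem, $\delta\kappa\le\Psi'\le1/\nu_2$ by \eqref{eq:kappa}.
In either case $\Psi$ and $\Phi$ are increasing bi-Lipschitz bijections of $\R^+$.
Both $F$ and $G$ are absolutely continuous, by definition in the first case and by Proposition~\ref{prop:lin} in the second.
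Put
\[
U(t)=\frac{\Phi(t)-\nu_2t}{\lambda_2},\qquad V(\sigma)=U(\Psi(\sigma))=\frac{\sigma-\nu_2\Psi(\sigma)}{\lambda_2}.
\]
Then $V'\circ\Phi=U'/(\nu_2+\lambda_2U')$ almost everywhere.
This expression increases strictly with $U'$ and equals $\kappa$ when $U'=1/\delta$.
By Lemma~\ref{lem:min}(ii), $U=\cL_{1/\delta}F$ if and only if $V=\cL_\kappa G$.
By Lemma~\ref{lem:buffer}, this says that $U'$ is the buffered rate $\tf$ if and only if \eqref{eq:kappa} holds.
Finally,
\begin{equation}\label{eq:back}
\Phi(t)=\nu_2t+\lambda_2U(t),\quad M(\Phi(t))=\nu_1t+\lambda_1U(t),\quad R(\Phi(t))=R_0(t)+\int_{[0,t]}P_\epsilon(t-s)\dd F(s),
\end{equation}
so the substitution $\sigma=\Phi(t)$ carries \eqref{eq:weak} into \eqref{eq:weakbuff}, and conversely.
\end{proof}

\subsection{Recovering the physical solution}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:kappa} with $\kappa=1/\lambda_2$ gives existence, uniqueness and $\Psi(\sigma)\to\infty$.
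Proposition~\ref{prop:flux} gives the boundary conditions.

It remains to return to the original time.
By \eqref{eq:skor} and \eqref{eq:kappa}, $\Psi$ is locally constant on $\{\cL_\kappa G<G\}$.
It is not locally constant at $\Phi(t)=\max\{\sigma:\Psi(\sigma)=t\}$, so $\cL_\kappa G=G$ at that point.
Also $\{\Psi\le t\}=[0,\Phi(t)]$, so $\mathrm dF$ is the image of $\mathrm dG$ under $\Psi$, with the convention $F(0^-)=0$.
Hence \eqref{eq:back} holds with $U=F$.
On an interval where $\Phi$ is continuous, the substitution $\sigma=\Phi(t)$ turns the increments of \eqref{eq:weak} into those of \eqref{eq:weakbuff}, with $\mathrm dF$ in place of $\tf\dd t$.
This is the weak form of \eqref{eq:MV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
By Proposition~\ref{prop:equiv} and Theorem~\ref{th:kappa}, the $\delta$-buffered problem has a unique solution, and $\Psi_\delta=\Psi^\kappa$ for $\kappa=1/(\lambda_2+\nu_2\delta)$.
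Since $\Psi=\Psi^{1/\lambda_2}$ and $0<1/\lambda_2-\kappa\le\nu_2\delta/\lambda_2^2$, the estimate follows from \eqref{eq:conclusion}.
\end{proof}

\begin{remark}
General initial conditions may blow up at time zero, in which case $\Phi(0)>0$.
This does not happen if $p_0$ has a density bounded by $Ax$ near zero with $A<2/\lambda_2$.
Indeed, a particle born in $x$ is absorbed by time $\sigma$ with probability at most $\Prob{|W_\sigma|+\bar\mu\sigma\ge x}$.
Then \eqref{eq:rep} gives $G(\sigma)\le A\sigma/2+o(\sigma)$, so that $\Psi(\sigma)>0$ for $\sigma>0$ and $p(0)=p_0$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Properties of the Lipschitz minorant}\label{sec:minproof}

\begin{proof}[Proof of Lemma~\ref{lem:min}]
The function $\cL_\kappa G(\sigma)-\kappa\sigma$ is the running minimum of $G(\sigma)-\kappa\sigma$.
It is therefore continuous, nonincreasing, and locally constant on $\{\cL_\kappa G<G\}$.
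The formula $\cL_\kappa G(\sigma)=\min_{r\ge0}\{G((\sigma-r)_+)+\kappa r\}$ shows that $\cL_\kappa G$ is nondecreasing.
So $\cL_\kappa G$ belongs to $\cC$, is $\kappa$-Lipschitz, and satisfies \eqref{eq:skor}.

If $U\le G$ and $U(\sigma)-\kappa\sigma$ is nonincreasing, then for all $\tau\le\sigma$,
\[
U(\sigma)\le U(\tau)+\kappa(\sigma-\tau)\le G(\tau)+\kappa(\sigma-\tau).
\]
Thus $U\le\cL_\kappa G$.
If $U$ satisfies \eqref{eq:skor}, both inequalities are equalities at the last $\tau\le\sigma$ for which $U(\tau)=G(\tau)$.
Thus $U=\cL_\kappa G$.
\end{proof}

\subsection{The boundary conditions}\label{sec:flux}

We use the following form of Lebesgue's differentiation theorem \cite[Chapter I, Theorem 1.25]{SW}.
If $\rho$ has integral one and is dominated by an integrable nonincreasing function of $|r|$, then for $g\in L^1(\R)$, we have $h^{-1}\int\rho(r/h)g(\sigma-r)\dd r\to g(\sigma)$ as $h\downarrow0$ at every Lebesgue point $\sigma$ of $g$.

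\begin{proof}[Proof of Proposition~\ref{prop:flux}]
Write $g=G'\in L^1(0,S)$, and let $v(\sigma,y)$ be the contribution of $m$ to \eqref{eq:duhamel}.
Both $v$ and $\partial_yv$ are continuous on $\{\sigma>0,\ y<\Lambda\}$, since births after time zero occur in $\Lambda$.
Let $\ell(r,y)=-\partial_yk(r,y)=(y/r)\,k(r,y)$.
For $0<|y|<\Lambda$, differentiating \eqref{eq:duhamel} gives
\begin{multline*}
\partial_yq(\sigma,y)=\partial_yv(\sigma,y)+\int_0^\sigma\ell(\sigma-s,y)\,g(s)\dd s\\
+\int_0^\sigma\Big[\ell\big(\sigma-s,y+M(\sigma)-M(s)\big)-\ell(\sigma-s,y)\Big]g(s)\dd s .
\end{multline*}
Since $|\partial_y\ell(r,y)|\le Cr^{-3/2}$ and $M$ is Lipschitz, the bracket is at most $C(\sigma-s)^{-1/2}$ in absolute value.
Also $\ell(r,y)=\operatorname{sgn}(y)\,y^{-2}\ell(r/y^2,1)$, where $\ell(\cdot,1)$ is a probability density on $(0,\infty)$ bounded by $C(1+r)^{-3/2}$.

Let $\sigma>0$ be a Lebesgue point of $g$.
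Then $\int_{\sigma-r}^\sigma g=O(r)$, and so $Ig(\sigma)<\infty$.
Applying the theorem above to the first integral and dominated convergence to the second, we get
\[
\partial_yq(\sigma,0^\pm)=J(\sigma)\pm g(\sigma),\qquad
J(\sigma)=\partial_yv(\sigma,0)+\int_0^\sigma\ell\big(\sigma-s,M(\sigma)-M(s)\big)g(s)\dd s .
\]
Dominated convergence in \eqref{eq:duhamel} also shows that $q(\sigma,\cdot)$ is continuous at zero.
As $q(\sigma,y)=0$ for $y<0$, we conclude that $q(\sigma,0^+)=0$, $g(\sigma)=J(\sigma)$ and $\partial_yq(\sigma,0^+)=2g(\sigma)$.

It remains to show that $g$ has a continuous version on $(0,S)$, for then every $\sigma\in(0,S)$ is a Lebesgue point.
Put $z=|\partial_yv(\cdot,0)|$, which is continuous for $\sigma>0$.
From $g=J$ we have $z\le g+CIg$ and $g\le z+CIg$ almost everywhere.
The first inequality shows that $z$ is integrable.
Iterating the second and using $I^2g=\pi G$ gives $g\le z+CIz+C^2\pi G$, which is locally bounded for $\sigma>0$.
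The kernel in $J$ is continuous for $s<\sigma$ and is $O((\sigma-s)^{-1/2})$.
Hence $J$ is continuous on $(0,S)$, and it is the required version of $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} A.~Bielecki. Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III} \textbf{4} (1956), 261--264.

\bibitem{CCP} M.~J. C\'aceres, J.~A. Carrillo and B.~Perthame. Analysis of nonlinear noisy integrate \& fire neuron models: blow-up and steady states. \emph{J. Math. Neurosci.} \textbf{1} (2011), article 7.

\bibitem{Ca} J.~R. Cannon. \emph{The One-Dimensional Heat Equation}. Addison-Wesley, 1984.

\bibitem{DIRT1} F.~Delarue, J.~Inglis, S.~Rubenthaler and E.~Tanr\'e. Global solvability of a networked integrate-and-fire model of McKean--Vlasov type. \emph{Ann. Appl. Probab.} \textbf{25} (2015), 2096--2133.

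\bibitem{DIRT2} F.~Delarue, J.~Inglis, S.~Rubenthaler and E.~Tanr\'e. Particle systems with a singular mean-field self-excitation. Application to neuronal networks. \emph{Stochastic Process. Appl.} \textbf{125} (2015), 2451--2492.

\bibitem{DPSZ} X.~Dou, B.~Perthame, D.~Salort and Z.~Zhou. Noisy integrate-and-fire equation: continuation after blow-up. arXiv:2409.14749 (2024).

\bibitem{DTXZ} X.~Dou, L.~Tao, Z.~Xue and Z.~Zhou. Resolving the blow-up: a time-dilated numerical framework for multiple firing events in mean-field neuronal networks. arXiv:2603.18475 (2026).

\bibitem{DZ} X.~Dou and Z.~Zhou. Dilating blow-up time: a generalized solution of the NNLIF neuron model and its global well-posedness. arXiv:2206.06972 (2022).

\bibitem{HLS} B.~Hambly, S.~Ledger and A.~S{\o}jmark. A McKean--Vlasov equation with positive feedback and blow-ups. \emph{Ann. Appl. Probab.} \textbf{29} (2019), 2338--2373.

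\bibitem{LT} J.-Y. Le Boudec and P.~Thiran. \emph{Network Calculus}. Lecture Notes in Computer Science 2050, Springer, 2001.

\bibitem{PT} N.~Papadopoulos and T.~Taillefumier. Physical blowups via buffered time change in a mean-field neural network. arXiv:2508.15961 (2025).

\bibitem{Pe} G.~Peskir. On integral equations arising in the first-passage problem for Brownian motion. \emph{J. Integral Equations Appl.} \textbf{14} (2002), 397--423.

\bibitem{ST} L.~Sadun and T.~Taillefumier. Global solutions with infinitely many blowups in a mean-field neural network. arXiv:2205.08035 (2022).

\bibitem{Sk} A.~V. Skorokhod. Stochastic equations for diffusion processes in a bounded region. \emph{Theory Probab. Appl.} \textbf{6} (1961), 264--274.

\bibitem{SW} E.~M. Stein and G.~Weiss. \emph{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press, 1971.

\bibitem{TW} T.~Taillefumier and P.~Whitman. Characterization of blowups via time change in a mean-field neural network. arXiv:2205.07155 (2022).

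\end{thebibliography}

\end{document}
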